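\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iq}[1]{\langle #1\rangle}

\title{A sharp Cartan--Dieudonn\'e theorem for local unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

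\begin{document}

\begin{abstract}
Let $L$ be a hermitian lattice of rank $n$ with respect to a quadratic \'etale extension $E/K$ of a non-Archimedean local field. We prove that any product of symmetries of $L$ can be rewritten with at most $n$ factors if $E/K$ is unramified, and with at most $\lfloor 3n/2\rfloor$ factors if it is ramified. These bounds are attained for every $E/K$ and every $n$. We also determine, for every $L$, the quotient of the unitary group by the subgroup which the symmetries generate.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Cartan--Dieudonn\'e has a qualitative and a quantitative part: reflections generate the orthogonal group, and in dimension $n$ no element needs more than $n$ of them. Over $\FF_2$ the qualitative part has one exception, the hyperbolic space of dimension four \cite{Die}.

For lattices over local fields, most work concerns the qualitative part. Orthogonal groups were studied by Kneser \cite{Kne}, O'Meara and Pollak \cite{OP} and Xu \cite{Xu}. For the unitary group $U(L)$ of a hermitian lattice $L$, results of B\"oge \cite{Boe} and Hayakawa \cite{Hay} were completed by Brandhorst and Hofmann \cite{BH}. They proved, in characteristic zero, that symmetries and rescaled Eichler isometries generate $U(L)$. Together with Manthe's appendix, their paper shows that the subgroup $S(L)$ generated by symmetries can be proper only for a ramified extension with residue field $\FF_2$. It does not decide for which lattices this happens, and it gives no bound for the number of factors.

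In this paper we determine $U(L)/S(L)$ and the optimal bound. For $g\in S(L)$ let $\ell(g)$ be the least number of symmetries of $L$ with product $g$. Suppose that $E/K$ is ramified with different $\FP^e$. We call $m\in\ZZ$ \emph{exceptional} for $L$ if the following conditions hold:
\begin{itemize}
\item the residue field is $\FF_2$ and $m\not\equiv e \bmod 2$,
\item for $j=m\pm1$, all $x\in L$ with $\ip xL\subseteq\FP^j$ satisfy $\ip xx\in\Tr(\FP^j)$,
\item the $\FP^m$-modular Jordan component of $L$ is the sum $H(m)\perp H(m)$ of two hyperbolic planes.
\end{itemize}

\begin{theorem*}
Let $K$ be a non-Archimedean local field of any characteristic, $E$ a quadratic \'etale $K$-algebra and $L$ a lattice of rank $n$ on a non-degenerate hermitian space $V$ over $E$.
\begin{enumerate}
\item If $E/K$ is split or inert, then $U(L)=S(L)$ and $\ell(g)=\frac12\dim_K(1-g)V\leq n$ for all $g\in U(L)$.
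\item If $E/K$ is ramified, then $\ell(g)\leq\lfloor 3n/2\rfloor$ for all $g\in S(L)$. For every such $E/K$ and every $n$, equality holds for some $L$ and $g$.
\item If $E/K$ is ramified, then $U(L)/S(L)\cong(\ZZ/2\ZZ)^k$, where $k$ is the number of exceptional integers for $L$. The quotient has a basis represented by rescaled Eichler isometries.
\end{enumerate}
\end{theorem*}

Thus each element of $U(L)$ is a product of at most $k\leq n/4$ rescaled Eichler isometries and at most $\lfloor 3n/2\rfloor$ symmetries. This contains the generation theorems of \cite{BH}, which we do not use. With residue field $\FF_2$, the index $2^{n/4}$ occurs for any sum of lattices $H(m)\perp H(m)$ with distinct $m\not\equiv e\bmod 2$. (The example closing the appendix of \cite{BH} is printed with the opposite parity, for which the index is $1$.)

The main assertions are (2) and (3). Part (1) is short, and should be compared with the thesis of Larose \cite{Lar}, who proves generation by symmetries over separable extensions of discrete valuation rings and counts the factors. In the ramified case we do not compute $\ell(g)$ for individual $g$.

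Our tool is the sesquilinear form which Wall \cite{Wal} attached to an isometry. Cho, Lee and Lee \cite[Section 3]{CLL} recently used it to factor isometries of dyadic quadratic lattices into reflections and isometries $u$ with $\rk(1-u)=2$. Lemmas \ref{lem:peel} and \ref{lem:blocks} below are hermitian versions of that factorization. The difficulty in (2) is that a factor of rank two need not be a product of three symmetries, or even lie in $S(L)$. We therefore enlarge the fixed lattice of $g$ along a Jordan splitting, and show that on average three symmetries yield two new fixed vectors.

Sections \ref{sec:prelim} and \ref{sec:wall} fix the notation and introduce the Wall form. Part (1) is proved in Section \ref{sec:unram}, and parts (2) and (3) in Section \ref{sec:ram}.

\section{Hermitian lattices over local fields}\label{sec:prelim}

Let $\oo$ be the valuation ring of $K$, with maximal ideal $\fp$, and let $\OO$ be its integral closure in $E$. We write $\alpha\mapsto\bar\alpha$ for the involution of $E/K$, and $\Tr$, $\Nr$ for trace and norm. If $E$ is a field, $\FP$ is the maximal ideal of $\OO$. If $E=K\times K$, we put $\FP=\fp\OO$.

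Throughout, $V$ is a free $E$-module of rank $n$ with a non-degenerate hermitian form $\ip{\cdot\,}{\cdot}$, linear in the first variable, and $L$ is a full $\OO$-lattice in $V$. We abbreviate $\iq x=\ip xx$. Orthogonal complements are taken in $L$. The group of isometries of $V$ which map $L$ onto itself is $U(L)$.

Suppose that $E$ is a field with prime element $\pi$. We fix a Jordan splitting $L={\perp_{j}}L_j$, where $L_j$ is zero or $\FP^j$-modular (see \cite{Jac}), and write $L_{<m}$, $L_{\geq m}$, and so on, for its partial sums. The sublattices
\[L^{(m)}=\{x\in L\mid \ip xL\subseteq\FP^m\}={\perp_j}\,\FP^{\max(0,m-j)}L_j\]
are stable under $U(L)$. The hyperbolic plane $H(m)$ has a basis $u,v$ with $\iq u=\iq v=0$ and $\ip uv=\pi^m$.

\section{Symmetries and the Wall form}\label{sec:wall}

\begin{definition}
For $s\in V$ and $\sigma\in E^\times$ with $\Tr(\sigma)=\iq s$, the isometry
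\[S_{s,\sigma}\colon x\longmapsto x-\ip xs\sigma^{-1}s\]
is a \emph{symmetry} with \emph{vector} $s$. It is a symmetry of $L$ if it lies in $U(L)$.
\end{definition}

We allow $s=0$. We have $S_{s,\sigma}^{-1}=S_{s,\bar\sigma}$ and $gS_{s,\sigma}g^{-1}=S_{gs,\sigma}$ for any isometry $g$. If $E$ is a field, the symmetries are the isometries $g$ with $\rk(1-g)\leq1$.

For $g\in U(L)$ put $T_g=1-g$ and $F_g(x,z)=\ip x{T_gz}$. The \emph{Wall form} $F_g$ satisfies
\begin{equation}\label{eq:wall}
F_g(x,z)+\overline{F_g(z,x)}=\ip{T_gx}{T_gz},\qquad F_g(gz,x)=-\overline{F_g(x,z)}.
\end{equation}
In particular, the fixed vectors of $g$ are orthogonal to $T_gV$.

\begin{lemma}\label{lem:peel}
Let $g\in U(L)$ and $u\in L$. Suppose that $\sigma=F_g(u,u)\in E^\times$ and $F_g(L,u)\subseteq\sigma\OO$. Then $S=S_{T_gu,\sigma}$ lies in $U(L)$. The isometry $g'=S^{-1}g$ fixes $u$ and all fixed vectors of $g$, and
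\[F_{g'}(x,z)=F_g(x,z)-F_g(x,u)F_g(u,z)\sigma^{-1}.\]
\end{lemma}

\begin{proof}
By \eqref{eq:wall}, $S$ is a symmetry. It maps $L$ into $L$ and its determinant has norm one, so $S\in U(L)$. It maps $u$ to $gu$ and fixes the fixed vectors of $g$. The formula follows from \eqref{eq:wall} and $T_{g'}z=T_gz+\ip{gz}{T_gu}\bar\sigma^{-1}T_gu$.
\end{proof}

\section{The unramified case}\label{sec:unram}

In this section $E/K$ is split or inert. Put $r(g)=\frac12\dim_KT_gV$.

\begin{theorem}
Every $g\in U(L)$ lies in $S(L)$ and satisfies $\ell(g)=r(g)$.
\end{theorem}

\begin{proof}
A product of $c$ symmetries has $r\leq c$. Lemma \ref{lem:peel} lowers $r$ by at least one, so it suffices to show that it applies to every $g\neq1$. By \eqref{eq:wall}, the ideal generated by $F_g(L,L)$ is stable under the involution. Hence it equals $a\OO$ with $a\in K^\times$. Let $f$ be the reduction of $a^{-1}F_g$ modulo $\FP$. We need $u\in L$ such that $f(u,u)$ is a unit.

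In the inert case, suppose that $f(u,u)=0$ for all $u$. Then $\lambda f(x,z)+\bar\lambda f(z,x)=0$ for all $\lambda\in\OO/\FP$. The involution of $\OO/\FP$ is non-trivial, so $f=0$, a contradiction.

In the split case write $u=x+z$ with $x\in(1,0)L$ and $z\in(0,1)L$. The two components of $f(u,u)$ are $f(x,z)$ and $f(z,x)$. Both are non-zero bilinear forms in $(x,z)$ over $\oo/\fp$. A vector space is not the union of two proper subspaces. So we can choose $x$ outside both kernels, and then $z$ such that both values are non-zero.
\end{proof}

This proves part (1). Suitable scalars of norm one have length $n$.

\section{The ramified case}\label{sec:ram}

From now on $E/K$ is ramified, with valuation $\nu$ and residue field $\kappa=\OO/\FP=\oo/\fp$. The element $\omega=\pi-\bar\pi$ has trace $0$ and valuation $e$, while $\pi/\omega$ has trace $1$ and valuation $1-e$. These valuations have different parities, so
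\[\ft_m:=\Tr(\FP^m)=\fp^{\lfloor(m+e)/2\rfloor}.\]
Call $m$ \emph{skew} if $m\equiv e\bmod2$. We use the following facts without comment.
\begin{itemize}
\item If $m$ is skew, then $\ft_{m+1}=\ft_m\subseteq\FP^{m+e}$, and every class of $\FP^m/\FP^{m+1}$ contains an element with any given trace in $\ft_m$.
\item If $m$ is not skew, then $\ft_{m+1}=\fp\ft_m$, and the trace induces an isomorphism $\FP^m/\FP^{m+1}\to\ft_m/\ft_{m+1}$.
\item If $\kappa=\FF_2$, then $e\geq2$. Hence $\bar\alpha\equiv\alpha$ modulo $\alpha\FP$ for $\alpha\in E$, and modulo $\FP^2$ for $\alpha\in\OO$.
\end{itemize}

\subsection{Exceptional integers}

Let $j$ be skew. A \emph{$j$-witness} is a vector $x\in L^{(j)}$ with $\iq x\notin\ft_j$. The other vectors of $L^{(j)}$ form a submodule. We call $j$ \emph{minimal} if there is no $j$-witness. Borrowing a term from \cite{CS}, we call a non-skew $m$ \emph{free} if $m-1$ and $m+1$ are minimal.

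Let $m$ be non-skew and $m+1$ minimal. As $\FP L^{(m)}\subseteq L^{(m+1)}$, every $s\in L^{(m)}$ has $\iq s=\Tr(\sigma)$ for some $\sigma\in\FP^m$. The rule
\[q(s)=\pi^{-m}\sigma\bmod\FP\]
defines a quadratic form on $L^{(m)}/L^{(m+1)}$ with polar form $\pi^{-m}\ip s{s'}\bmod\FP$. For $x\in L^{(m-1)}$ we have $q(\pi x)\neq0$ if and only if $x$ is an $(m-1)$-witness. So for free $m$ we obtain a non-degenerate quadratic space
\[V_m=L^{(m)}/(L^{(m+1)}+\FP L^{(m-1)})\cong L_m/\FP L_m\]
on which $U(L)$ acts. A subspace is \emph{totally singular} if $q$ vanishes on it.

\begin{lemma}\label{lem:exc}
Let $\kappa=\FF_2$ and let $m$ be free. Then $m$ is exceptional if and only if $V_m$ is hyperbolic of dimension four. In particular, the notion is independent of the Jordan splitting.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, let $x\in L_m$ be primitive with $q(x)=0$. Choose $y\in L_m$ with $\ip yx=\pi^m$ and $\alpha\in\FP^2$ with $\Tr(\alpha\pi^m)\oo=\ft_{m+1}$. Then $\iq x\in\ft_{m+1}$ and $\Nr(\alpha)\iq y\in\fp\ft_{m+1}$. By Hensel's lemma, $x'=x+a\alpha y$ is isotropic for some $a\in\oo$. Since $\iq y\in\ft_m$, some vector of $y+\OO x'$ is isotropic too. So $H(m)$ splits $L_m$, and we repeat the argument with its complement.
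\end{proof}

Let $m$ be exceptional. Then $V_m=P_1\perp P_2$ with anisotropic planes $P_i$, and the vectors with $q\neq0$ are the non-zero vectors of $P_1\cup P_2$. The action on $\{P_1,P_2\}$ defines $\eps_m\colon U(L)\to\ZZ/2\ZZ$. Let $\eps\colon U(L)\to(\ZZ/2\ZZ)^k$ have the components $\eps_m$.

\begin{lemma}\label{lem:eps}
We have $S(L)\subseteq\ker\eps$. If $m$ is exceptional and $T_gV_m$ is non-zero and totally singular, then $\eps_m(g)\neq0$. Each standard basis vector of $(\ZZ/2\ZZ)^k$ is the image of a rescaled Eichler isometry.
\end{lemma}

\begin{proof}
If $g$ exchanges $P_1$ and $P_2$, then $\dim T_gV_m\geq2$, so $g$ is not a symmetry. If $g$ preserves both and acts non-trivially, then $T_gV_m$ contains a non-zero vector of $P_1$ or $P_2$. This proves the first two claims. For the last, take standard bases $u,v$ and $u',v'$ of the two hyperbolic planes of $L_m$. The rescaled Eichler isometry
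\[x\longmapsto x+\frac{\ip xu}{\ip vu}u'-\frac{\ip x{u'}}{\ip uv}u\]
has $\eps_m\neq0$ and fixes all other Jordan components pointwise.
\end{proof}

Our goal is to write each element of $\ker\eps$ with at most $3n/2$ symmetries.

\subsection{Blocks}

Let $G_m=\{g\in U(L)\mid T_gL\subseteq L^{(m)}\}$, a normal subgroup of $U(L)$. For $g\in G_m$, let $f_m(g)$ be the bilinear form $\pi^{-m}F_g\bmod\FP$ on $L/\FP L$. Its left and right radicals agree by \eqref{eq:wall}. Two elements of $G_m$ have the same form if and only if they are congruent modulo $G_{m+1}$.

The \emph{direction} of $s\in L^{(m)}$ is the linear form $[s]_m\colon x\mapsto\pi^{-m}\ip xs\bmod\FP$ on $L/\FP L$. Directions vanish on $L_{>m}$ and form a copy of $L^{(m)}/L^{(m+1)}$. For directions, the words \emph{orthogonal} and \emph{totally isotropic} refer to the form
\[\beta([s]_m,[s']_m)=\pi^{-m}\ip s{s'}\bmod\FP.\]

\begin{definition}
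A \emph{block of level $m$} consists of a free $\OO$-module $\Lambda$ of finite rank, a sesquilinear form $\chi$ on $\Lambda$ with $\pi^{-m}\chi$ unimodular, and a linear map $\iota\colon\Lambda\to L^{(m)}$, such that
\[\chi(a,a')+\overline{\chi(a',a)}=\ip{\iota a}{\iota a'}.\]
For $x\in L$ define $a_x\in\Lambda$ by $\chi(a_x,a)=\ip x{\iota a}$ for all $a\in\Lambda$. Then $b(x)=x-\iota a_x$ defines an element of $G_m$, and we denote the block by $b$ as well. Its \emph{vectors} are the elements of $\iota\Lambda$, and its \emph{directions} are theirs. Put $\tilde\chi=\pi^{-m}\chi\bmod\FP$. The block is \emph{alternating} if $\tilde\chi$ is, and \emph{triangular} if $\tilde\chi$ has a triangular Gram matrix.
\end{definition}

The map $\iota$ need not be injective. Blocks of rank one are the symmetries $S_{s,\sigma}$ with $s\in L^{(m)}$ and $\nu(\sigma)=m$. We call them \emph{symmetries of level $m$}. For $\kappa=\FF_2$, the form $\beta$ pulls back to the sum of $\tilde\chi$ and its transpose. So in that case the directions of an alternating block form a totally isotropic space.

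\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item[(a)] Let $b$ be a block and $\Lambda_1$ a direct summand of $\Lambda$ on which $\tilde\chi$ is non-degenerate. Put $\Lambda_2=\{a\mid\chi(\Lambda_1,a)=0\}$. The restrictions of $b$ to $\Lambda_1,\Lambda_2$ are blocks with $b=b_1b_2$. Any two blocks of level $m$ arise in this way. In particular, a triangular block of rank $r$ is a product of $r$ symmetries of level $m$ whose vectors span $\iota\Lambda$.
\item[(b)] Let $h\in G_m$ and let $M$ be a direct summand of $L$ on which $f_m(h)$ is non-degenerate. Then $h_M=(M,F_h,T_h)$ is a block of level $m$, and $h_M^{-1}h$ fixes $M$ and all fixed vectors of $h$. If $M/\FP M$ is a complement to the radical of $f_m(h)$, then $h_M\equiv h\bmod G_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Lambda=\Lambda_1\oplus\Lambda_2$ and $\chi(a_2,a_1)=\ip{\iota a_2}{\iota a_1}$ for $a_i\in\Lambda_i$. This formula also shows how to join two given blocks. Write $a_x=a_1+a_2$. Pairing with $\Lambda_2$ gives $b_2x=x-\iota a_2$. For $a\in\Lambda_1$ we then get $\chi(a_1,a)=\ip{b_2x}{\iota a}$, so $b_1b_2x=bx$.

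(b) The triple is a block by \eqref{eq:wall}. We have $a_x=x$ for $x\in M$, and $a_x=0$ if $hx=x$. If $x$ reduces into the radical, then $a_x\in\FP M$, so $h_Mx\equiv x\equiv hx\bmod L^{(m+1)}$.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $b$ be an alternating block and $S$ a symmetry, both of level $m$. If $\kappa=\FF_2$, assume that the direction of $S$ is orthogonal to those of $b$. Then the block $Sb$ is triangular.
\end{lemma}

\begin{proof}
First let $b$ have rank two. In a suitable basis $a_0,a_1,a_2$, the form $\tilde\chi$ of $Sb$ has the Gram matrix
\[\begin{pmatrix}c&0&0\\0&0&1\\\gamma&-1&0\end{pmatrix},\]
where $c\neq0$, and $\gamma=0$ if $\kappa=\FF_2$. Choose $\lambda\in\kappa^\times$ with $c'=c+\lambda\gamma\neq0$. Put $a=a_0+\lambda a_2$ and $a'=a_0+c'\lambda^{-1}a_1$. Then $\tilde\chi(a,a)=c'$, $\tilde\chi(a,a')=0$ and $\tilde\chi(a',a')=c$. So $Sb$ is triangular.

In general, split $b$ into alternating blocks of rank two and apply this to the first of them. The last of the three resulting symmetries satisfies the hypothesis with respect to the remaining blocks, and we conclude by induction.
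\end{proof}

\subsection{Partial factorizations}

A \emph{word} $A$ is a finite sequence of symmetries $S$ of $L$, each marked with an \emph{axis}, that is, a subspace of dimension at most one containing $T_SV$. A new factor $S_{s,\sigma}$ receives the axis $Es$. We write $|A|$ for the number of factors, and $A$ also for their product.

\begin{definition}
An \emph{$m$-state} $(A,N,h)$ consists of a word $A$, a direct summand $N$ of the module $L_{<m}$, and an element $h\in G_m\cap\ker\eps$ fixing $N$ pointwise. With $W^{(j)}=L^{(j)}\cap N^\perp$, we require:
\begin{enumerate}
\item[(H)] For each skew $j\geq m-1$ which is not minimal, there is a $j$-witness in $W^{(j)}$ or on an axis of $A$.
\end{enumerate}
The state \emph{represents} $Ah$, and its \emph{credit} is $3\rk N-2|A|$. A \emph{move} replaces it by an $m'$-state, for some $m'$, which represents the same isometry and has larger $\rk N$. The \emph{gain} of a move is the increase in credit.
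\end{definition}

To an $m$-state we attach
\[f=f_m(h),\qquad R=[T_hL]_m,\qquad X=[W^{(m)}]_m,\qquad Y=[W^{(m-1)}]_{m-1}.\]
For other states we add primes. The space $R\subseteq X$ has dimension $r=\rk f$. Lifting linear forms shows that $X$ is the annihilator of $N+L_{>m}$ and $Y$ that of $N+L_{\geq m}$. Hence $Y$ is the radical of $\beta$ on $X$, and $X/Y\cong L_m/\FP L_m$. After a move to an $(m+1)$-state we have
\begin{equation}\label{eq:dim}
\dim Y'=\dim X-(\rk N'-\rk N).
\end{equation}
If $f=0$, then the state itself is an $(m+1)$-state.

\begin{lemma}\label{lem:H}
\leavevmode
\begin{enumerate}
\item[(a)] If the skew one of $m-1$ and $m$ is minimal, then (H) holds for every word, including the empty word $\emptyset$.
\item[(b)] Let $h_1\in G_m$ fix $N$, and let $M$ be as in Lemma \ref{lem:blocks}(b) for $h_1$. Replace $N$ by $N\oplus M$, and add to $A$ symmetries of level $m$ whose vectors span a module containing $T_{h_1}M$. Then (H) is preserved for all $j\geq m$.
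\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i$ be that integer and let $j\geq i$ be skew. Then $L^{(j)}=\FP^{j-i}L^{(i)}+(L^{(j)}\cap L_{>i})$. The first summand contains no $j$-witness, and the second lies in $W^{(j)}$.

(b) This follows from $W^{(j)}=(W^{(j)}\cap M^\perp)+\FP^{j-m}T_{h_1}M$, which holds because $\pi^{-m}F_{h_1}$ is unimodular on $M$.
\end{proof}

The next lemma turns congruences into moves.

\begin{lemma}\label{lem:lift}
Let $(A,N,h)$ be an $m$-state with $h\equiv S_1\cdots S_cb\bmod G_{m+1}$. Here the symmetries $S_i$ and the block $b$ have level $m$ and vectors in $W^{(m)}$. Suppose that the directions of the $S_i$ span a space $D$ of dimension $d>0$ containing no non-zero direction of $b$.

Then $h=A'h'$, where $|A'|=c$, $h'\equiv b\bmod G_{m+1}$, and $h'$ fixes a direct summand $N'$ of $L_{\leq m}$ of rank $\rk N+d$. If $b$ has rank zero, we obtain a move of gain $3d-2c$ to an $(m+1)$-state.
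\end{lemma}

\begin{proof}
Select $d$ of the $S_i$ whose directions form a basis of $D$. Move the others to the left, using $SS'=(SS'S^{-1})S$. This gives $h=Bh_1$, where $B$ is a word of length $c-d$ fixing $N$, and $h_1\equiv b_1b$. Here $b_1=(\Lambda,\chi,\iota)$ is the triangular block formed by the selected factors.

Choose a direct summand $M$ of $L_{\leq m}$ whose reduction is dual to $D$ and is annihilated by the directions of $b$. For $b_1$, the map $x\mapsto a_x$ is an isomorphism $M\to\Lambda$. For $x,z\in M$ we have
\[T_{h_1}x\equiv\iota a_x\bmod L^{(m+1)},\qquad F_{h_1}(x,z)\equiv\chi(a_x,a_z)\bmod\FP^{m+1}.\]
So $(h_1)_M$ is a triangular block congruent to $b_1$. Take $h'=(h_1)_M^{-1}h_1$ and $N'=N\oplus M$, and apply Lemmas \ref{lem:blocks} and \ref{lem:H}(b).
\end{proof}

\subsection{Moves at a single level}

In this subsection $(A,N,h)$ is an $m$-state with $f\neq0$. We choose a direct summand $M$ of $L_{\leq m}$ whose reduction is a complement to the radical of $f$. Then $h\equiv h_M\bmod G_{m+1}$. Taking directions identifies $M/\FP M$ with $R$, so we may regard the form $\tilde\chi$ of $h_M$ as a form on $R$. Using Lemma \ref{lem:blocks}(a), we split off as many blocks of rank one as possible:
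\begin{equation}\label{eq:split}
h_M=S_1\cdots S_ab_0\qquad\text{with $a$ maximal}.
\end{equation}
Then $b_0$ is alternating. Let $R_0$ be its space of directions.

A symmetry $S_{z,\zeta}$ of level $m$ is \emph{neutral} if $z\in W^{(m+1)}$, or if $z$ lies in $L^{(m+1)}+\FP L^{(m-1)}$ and on an axis of $A$. For skew $m$ there is one with $z=0$.

\begin{lemma}\label{lem:neutral}
Suppose that there is a neutral symmetry $S_{z,\zeta}$.
\begin{enumerate}
\item[(a)] There is a move of gain $\geq0$ to an $(m+1)$-state which raises $\rk N$ by $r$. Its gain is positive unless $f$ is alternating of rank two.
\item[(b)] Let $\kappa=\FF_2$ and $z\in W^{(m+1)}$. Suppose that $X$ contains a totally isotropic space $Z$ of dimension three, consisting of directions of vectors $y\in W^{(m)}$ with $\iq y\in\ft_{m+1}$. Then there is a move of positive gain.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $R_0=0$, Lemma \ref{lem:lift} gives the gain $r$. Otherwise we show that the gain $r-2$ is possible, which suffices.

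If $z\in W^{(m+1)}$, then $h\equiv S_1\cdots S_a(S_{z,\zeta}b_0)$. By Lemma \ref{lem:absorb}, we can apply Lemma \ref{lem:lift} with $c=r+1$ and $d=r$.

In the other case write $AS_1\cdots S_a=A_1SA_2$, with $z$ on the axis of $S$, and put $S'=A_2^{-1}S_{z,\zeta}A_2$. Then
\[Ah_M=A_1\,(SS_{z,\zeta}^{-1})\,A_2\,(S'b_0).\]
The factor $SS_{z,\zeta}^{-1}$ is a single symmetry, for which we keep the axis of $S$. The vector of $S'$ lies in $L^{(m+1)}+\FP L^{(m-1)}$, so its direction is orthogonal to all directions. Hence $S'b_0$ is triangular. The word has grown by $r+1$ factors, and we pass to $N\oplus M$ and $h_M^{-1}h$. Condition (H) holds by Lemma \ref{lem:H}(b).

(b) By (a) we may assume that $f$ is alternating of rank two, so that $R$ is a totally isotropic plane. Then $\dim(Z\cap R^\perp)\geq1+\dim(Z\cap R)$. Take $y$ as in the statement with direction in $(Z\cap R^\perp)\setminus R$. As $\iq{y+z}\equiv\Tr(\zeta)\bmod\ft_{m+1}$, there is a symmetry $S$ of level $m$ with vector $y+z$. Apply Lemmas \ref{lem:absorb} and \ref{lem:lift} to $S^{-1}(Sh_M)$, with $c=4$ and $d=3$.
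\end{proof}

Suppose now that there is no neutral symmetry. Then $m$ is not skew. Every $(m\pm1)$-witness has a multiple $z\in L^{(m+1)}$, respectively $z\in\FP L^{(m-1)}$, with $\iq z\oo=\ft_m$. So no axis contains such a witness, and $W^{(m+1)}$ contains no $(m+1)$-witness. From (H) we conclude:
\begin{equation}\label{eq:free}
\text{$m+1$ is minimal, and $m$ is free if $q(Y)=0$.}
\end{equation}
In particular $q$ is defined on $X$, and $q(y)=\tilde\chi(y,y)$ for $y\in R$. Each $y\in X$ with $q(y)\neq0$ is the direction of a symmetry $S_y$ of level $m$ with vector in $W^{(m)}$. Call a totally singular plane in $X$ \emph{bad} if its orthogonal space in $X$ is totally singular.

\begin{lemma}\label{lem:residual}
Suppose that there is no neutral symmetry and that $q(X)\neq0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\kappa=\FF_2$ and $R$ is a bad plane.
\item[(b)] There is a congruence as in Lemma \ref{lem:lift} with $3d>2c$. Moreover, either $b$ has rank zero, or $\kappa=\FF_2$ and $b$ is alternating of rank two with a bad plane of directions.
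\end{enumerate}
\end{lemma}

\begin{proof}
First case: $a=0$ in \eqref{eq:split}. Then $R$ is totally singular, so any $y\in X$ with $q(y)\neq0$ lies outside $R$. If $\kappa\neq\FF_2$, or if $y$ can be chosen orthogonal to $R$, then $S_y^{-1}(S_yh_M)$ gives $c=r+2$ and $d=r+1$ by Lemma \ref{lem:absorb}.

So let $\kappa=\FF_2$ and let $R^\perp$ be totally singular. If $r=2$, we have (a). Let $r\geq4$ and fix $y$ with $q(y)\neq0$. Write $\beta(y,\cdot)=\tilde\chi(y_0,\cdot)$ on $R$. Let $R_2$ be a $\tilde\chi$-non-degenerate plane containing $y_0$, and $R_1$ its $\tilde\chi$-complement. Then $y$ is orthogonal to $R_1$, and $h_M=b_1b_2$ with directions $R_1,R_2$. The expression $b_1=S_y^{-1}(S_yb_1)$ has $c=r$ and $d=r-1$. If $R_2$ is bad, we have (b). Otherwise choose $y'\in R_2^\perp$ with $q(y')\neq0$. Then $y'\notin R+\kappa y$, since otherwise $y$ would be orthogonal to $R$. So $b_2=S_{y'}^{-1}(S_{y'}b_2)$ adds $4$ to $c$ and $3$ to $d$.

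Second case: $a>0$. We may assume that $R_0\neq0$. Lemma \ref{lem:absorb} and the maximality of $a$ force $\kappa=\FF_2$. They also force $\dim R_0=2$, since otherwise we could split off from $b_0$, as above, a non-zero block whose directions are orthogonal to that of $S_a$. If $R_0$ is bad, we have (b) with $c=d=a$. Otherwise choose $y\in R_0^\perp$ with $q(y)\neq0$ and write $b_0=S_y^{-1}(S_yb_0)$. Now $c=r+2$ and $d=\dim(R+\kappa y)$. This gives (b) unless $y\in R$ and $r\leq4$.

In that case $\beta$ vanishes on $R_0+\kappa y$, so $\tilde\chi$ is symmetric there. This space is therefore the $\tilde\chi$-orthogonal sum of $R_0$ and a non-degenerate line, and it is triangular by Lemma \ref{lem:absorb}. Its codimension in $R$ is at most one. So $h_M$ is triangular, contrary to the maximality of $a$.
\end{proof}

To remove bad planes we use symmetries of level $m-1$. The next lemma does not refer to a state.

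\begin{lemma}\label{lem:lower}
Let $m$ be free, let $h\in G_m$ fix a direct summand $N$ of $L_{\leq m}$, and let $f=f_m(h)$ be alternating. Let $x_2\in L$ be such that $w=f(\cdot,x_2)$ vanishes on $L_m$, and let $x_1\in L_{<m}$ satisfy $w(x_1)=1$.

There is $y\in L^{(m-1)}\cap N^\perp$ with $[y]_{m-1}=w$. For any such $y$ there are symmetries $S_{y,\tau}$ of level $m-1$, with $\tau$ in any given non-zero class of $\FP^{m-1}/\FP^m$. For each of them $h=S_{y,\tau}S'h'$, where $S'$ is a symmetry of $L$ and $h'\in G_m$ fixes $N\oplus\OO x_1$. Moreover:
\begin{enumerate}
\item[(a)] For $x,z\in y^\perp$ with $f(y,z)=0$ we have
\[F_{h'}(x,z)\equiv F_h(x,z)-\frac{\tau F_h(x,x_1)F_h(x_1,z)}{\Nr(\ip{x_1}y)}\mod\FP^{m+2}.\]
\item[(b)] We have $w(y)=0$ and $h'x_2\equiv hx_2\bmod\FP L$.
\item[(c)] If $\rk f=2$, then (a) applies to all $x,z\in y^\perp$, and $h'\in G_{m+1}$.
\end{enumerate}
\end{lemma}

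\begin{proof}
Lift $w$ to a linear form on $L$ which vanishes on $N\oplus L_{>m}$. It maps $L_m$ into $\FP$, so it equals $\pi^{1-m}\ip\cdot y$ with $y\in L^{(m-1)}$. Since $m-1$ is minimal, $\iq y\in\ft_{m-1}\subseteq\FP^m$. This gives $\tau$ and $w(y)=0$.

Put $F=F_h$. The Wall form of $S_{y,\tau}^{-1}h$ is
\[F_1(x,z)=F(x,z)+\tau^{-1}\ip xy\bigl(\ip yz-F(y,z)\bigr).\]
Its values on $L$ lie in $\FP^{m-1}$, and $F_1(x_1,x_1)\equiv\tau^{-1}\Nr(\ip{x_1}y)\bmod\FP^m$ has valuation $m-1$. Lemma \ref{lem:peel} with $u=x_1$ provides $S'$ and $h'$. For $x,z\in y^\perp$ it gives
\[F_{h'}(x,z)=F(x,z)-F(x,x_1)\frac{F(x_1,z)-\tau^{-1}\ip{x_1}yF(y,z)}{F_1(x_1,x_1)}.\]
As $L=\OO x_1\oplus y^\perp$, this proves $h'\in G_m$ and (a).

Both symmetries have level $m-1$ and direction in $\kappa w$, so they act trivially on $\ker w\subseteq L/\FP L$. Since $w(hx_2)=w(x_2)=0$, we get (b). If $\rk f=2$, then $f$ vanishes on $\ker w\times\ker w$, and (c) follows.
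\end{proof}

If $\kappa=\FF_2$ and $f$ is alternating, we put
\[Q(x)=\pi^{-m-1}F_h(x,x)\bmod\FP.\]
This is a quadratic form on $L/\FP L$, because $\bar\lambda\equiv\lambda\bmod\FP^2$ for $\lambda\in\OO$ and $F_h(x,z)+F_h(z,x)\in\FP^{m+1}$.

We call an $m$-state \emph{critical} if $\kappa=\FF_2$, $m$ is free, $\rk L_m\in\{0,2\}$, the form $f$ is alternating of rank two, and $R\cap Y\neq0$.

\begin{proposition}\label{prop:level}
A non-critical $m$-state with $f\neq0$ admits a move of gain $\geq0$. If it admits no move of positive gain, then one of the following holds:
\begin{enumerate}
\item[(i)] there is a neutral symmetry and $f$ is alternating of rank two,
\item[(ii)] $\rk L_m=2$ and a move of gain $0$ leads to an $(m+1)$-state with $Y'\neq0$,
\item[(iii)] $L_m=0$ and $f$ is alternating.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:neutral} we may assume that there is no neutral symmetry.

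First case: $q(X)\neq0$. By Lemmas \ref{lem:residual} and \ref{lem:lift}, we may assume that $\kappa=\FF_2$ and $h\equiv S_1\cdots S_cb$, where the directions of $b$ form a bad plane $B$, and where $c=0$ or $3d>2c$. Since $Y\subseteq B^\perp$, the integer $m$ is free by \eqref{eq:free}. Let $I$ be the image of $B$ in $V_m=X/Y$. Both $I$ and $I^\perp$ are totally singular, so $I=I^\perp$. Thus $V_m\neq0$ is hyperbolic of dimension $2\dim I$.

If $\dim I=2$, then $m$ is exceptional by Lemma \ref{lem:exc}, and $T_bV_m=I$. As $G_{m+1}$ acts trivially on $V_m$, Lemma \ref{lem:eps} gives $\eps_m(h)\neq0$, which is excluded. So $\rk L_m=2$ and $B\cap Y\neq0$. The state is not critical, hence $c>0$. Apply Lemma \ref{lem:lift}, and then Lemma \ref{lem:lower}(c) with $w$ spanning $B\cap Y$. By Lemma \ref{lem:H}(a) we reach an $(m+1)$-state. The gain is $3d-2c-1\geq0$, and $\dim Y'=\dim X-d-1\geq1$.

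Second case: $q(X)=0$. Then $L_m=0$, $m$ is free and $f$ is alternating, so (iii) holds. Choose $x_2\in L_{<m}$ outside the radical of $f$. If $\kappa=\FF_2$, then $r\geq4$, as the state is not critical. A quadratic form in at least three variables over $\FF_2$ has a non-trivial zero, so we can then require $Q(x_2)=0$.

Apply Lemma \ref{lem:lower}, and change $x_2$ by an element of $\FP x_1$ so that $x_2\in y^\perp$. Since $f(y,x_2)=w(y)=0$, part (a) gives $F_{h'}(L,x_2)\subseteq\FP^{m+1}$. For $x=z=x_2$, the fraction in (a) has valuation $m+1$. It does not cancel $F_h(x_2,x_2)$ if $\kappa=\FF_2$, and for larger $\kappa$ we can choose $\tau$ so that it does not. Thus Lemma \ref{lem:peel} applies to $h'$ and $x_2$. With three symmetries we have reached an element of $G_m$ fixing $N\oplus\OO x_1\oplus\OO x_2$. By Lemma \ref{lem:H}(a), this is a move of gain $0$ to an $m$-state.
\end{proof}

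\subsection{The critical case}

In this subsection $\kappa=\FF_2$. We prove the following.

\begin{proposition}\label{prop:critical}
Every critical state admits a move of gain $\geq0$.
\end{proposition}

The idea is to lose one unit of credit and recover it at the next three levels. For linear forms we write $\xi\wedge\xi'=\xi\otimes\xi'+\xi'\otimes\xi$.

Given a critical $m$-state, choose $0\neq w\in R\cap Y$ and $x_1\in L_{<m}$ with $w(x_1)=1$. Then $f=w\wedge\psi$ with $\psi\in R$ and $\psi(x_1)=0$. Choose $x_2\in L_{\leq m}$ with $f(\cdot,x_2)=w$. For any choice of $y$ and $\tau$, Lemmas \ref{lem:lower} and \ref{lem:H}(a) give a move of gain $-1$ to an $(m+1)$-state $(A',N',h')$ with $N'=N\oplus\OO x_1$. We call it a \emph{descent}. Note that $\psi\in Y'$.

\begin{lemma}\label{lem:descent}
After a descent we have $f'(x_2,x_2)=Q(x_2)+1$. For each $\xi\in Y'$, another choice of $y$ replaces $f'$ by $f'+\psi\wedge\xi$.
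\end{lemma}

\begin{proof}
Let $x^y=x-\ip xy\ip{x_1}y^{-1}x_1$ be the projection of $x$ to $y^\perp$. Lemma \ref{lem:lower} gives
\[f'(x,z)=\bigl(\pi^{-m-1}F_h(x^y,z^y)\bmod\FP\bigr)+\psi(x)\psi(z),\]
which proves the first claim. Let $\delta\in L^{(m)}\cap N'^\perp$ have direction $\xi$. Then $x^{y+\delta}=x^y-\pi\lambda(x)x_1$ for a linear form $\lambda$ lifting $\xi$. Substituting this proves the second claim.
\end{proof}

\begin{lemma}\label{lem:spare}
Let $m-1$ be skew and minimal, and let $(\emptyset,N,h)$ be an $m$-state with $X\neq0$ and $\dim Y\leq1$. Then there is a symmetry $S$ of level $m-1$ with vector in $L^{(m)}$ such that $hS$ is represented by a state of credit greater than $3\rk N$.
\end{lemma}

\begin{proof}
Consider any $(m+1)$-state $(A',N',h')$ and any $\xi\in Y'$. Take $s\in L^{(m)}\cap N'^\perp$ with $[s]_m=\xi$. Since $m-1$ is minimal, there is a symmetry $S$ of level $m-1$ with vector $s$. We have $T_SL\subseteq\FP L^{(m)}$ and $T_{h'S}=T_{h'}+T_S-T_{h'}T_S$. Hence $(A',N',h'S)$ is an $(m+1)$-state with form $f'+\xi\otimes\xi$. If $\xi\neq0$, one of $f'$ and $f'+\xi\otimes\xi$ is not alternating. As $m+1$ is skew, Lemma \ref{lem:neutral}(a) then gives a positive gain.

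Since $S=1$ is allowed, we are done if the given state admits a move of positive gain, or leads without loss to an $(m+1)$-state with $Y'\neq0$. The latter holds if $f=0$, and in case (ii) of Proposition \ref{prop:level}. If $f\neq0$ is alternating, then $R$ is totally isotropic and $\dim R>\dim Y$. This implies $X\neq R$ and $L_m\neq0$. So case (iii) does not occur, and in case (i) we use Lemma \ref{lem:neutral}(a) and \eqref{eq:dim}.

It remains to treat a critical state with $\dim X=3$. A descent gives $\dim Y'=2$. Let $M$ be a direct summand of $L_{\leq m}$ whose reduction is dual to $Y'$. By Lemma \ref{lem:descent} and the first paragraph, we may add to $f'$ any form $\psi\wedge\xi'+\xi\otimes\xi$ with $\xi,\xi'\in Y'$. These restrict to all symmetric forms on $M/\FP M$. So we can make $f'$ non-degenerate and triangular on $M$. By Lemmas \ref{lem:blocks} and \ref{lem:H}(a), two more symmetries lead to an $(m+1)$-state with fixed lattice $N'\oplus M$. The total gain is $-1+2=1$.
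\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Suppose that the critical $m$-state $(A,N,h)$ admits no move of gain $\geq0$. Then no descent can be followed by a move of positive gain. By Lemma \ref{lem:neutral}(a), the form $f'$ is always alternating of rank $0$ or $2$. By Lemma \ref{lem:descent}, $Q(x_2)=1$ for every choice of $w$ and $x_2$. Since $[T_hx_2]_m=w$ vanishes on $L_m$, we have $T_hx_2\in\FP L+L_{>m}$.

\emph{Step 1. If $T_hx_2\equiv t\bmod\FP L$ with $t\in L_{\geq m+2}$, then $\iq t\in\ft_{m+3}$ and $t\notin L_{\geq m+3}$.}

Suppose not. Put $i=m+2$ if $\iq t\notin\ft_{m+3}$, and $i=m+3$ otherwise. Then $t\in W^{(i)}$. By \eqref{eq:wall}, $\ip{hx_2}{T_hx_1}$ has valuation $m$. So one of the vectors $u=t$ and $u=t+\pi^{i-m}T_hx_1$ satisfies $\nu(\ip{hx_2}u)=i$. We have $u\in W^{(i)}$ and $\iq u\equiv\iq t\bmod\ft_{m+3}$. Also $\iq u\in\ft_{m+1}=\ft_{m+2}$, since $m+1$ is minimal. Hence there is a symmetry $S_{u,\sigma}$ of level $i$. For $h_1=S_{u,\sigma}h$ we get
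\[T_{h_1}x_2\equiv t+u\equiv0\bmod\FP L,\qquad F_{h_1}\equiv F_h\bmod\FP^{m+2}.\]
Let $M=\OO x_1\oplus\OO x_2$. The isometry $(h_1)_M$ is also given by the triple
\[(\OO x_1\oplus\OO\pi^{-1}x_2,\;F_{h_1},\;T_{h_1}),\]
which is a block of level $m-1$. It is not alternating, because $Q(x_2)=1$. So it is a product of two symmetries. Passing to $N\oplus M$ and $(h_1)_M^{-1}h_1\in G_{m+1}$ is a move of gain $0$, a contradiction.

\emph{Step 2. Every descent has $f'=0$.}

Suppose that $\rk f'=2$. All $s\in L^{(m+1)}$ satisfy $\iq s\in\ft_{m+2}\subseteq\FP^{m+2}$. So $\beta$ is alternating on $X'$, and by Lemma \ref{lem:neutral}(b) it has no totally isotropic subspace of dimension three. This means $\dim Y'+\frac12\rk L_{m+1}\leq2$. Since $Y'\neq0$ and $\dim X'\geq2$, we obtain
\[(\dim Y',\rk L_{m+1})\in\{(1,2),(2,0)\}.\]
In the second case $L_{m+2}\neq0$ by Step 1.

By Lemma \ref{lem:blocks}(b), $h'=bh''$ with an alternating block $b$ of rank two and level $m+1$. Here $h''\in G_{m+2}$ fixes a direct summand $N''$ of $L_{\leq m+1}$ of rank $\rk N'+2$. Lemma \ref{lem:absorb}, applied with the vector $0$, shows that $b\in S(L)$. So $(\emptyset,N'',h'')$ is an $(m+2)$-state. By \eqref{eq:dim} it has $\dim Y''\leq1$ and $X''\neq0$.

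Take $S$ from Lemma \ref{lem:spare} for this state, and put $\tilde S=h'Sh'^{-1}$. Then
\[h'=(\tilde S^{-1}b)(h''S).\]
The symmetry $\tilde S^{-1}$ has level $m+1$ and direction zero. By Lemma \ref{lem:absorb}, $\tilde S^{-1}b$ is a product of three symmetries. Prefix $A'$ and these three factors to the word of the state representing $h''S$. The result is a move from $(A,N,h)$ of gain at least $-1+0+1=0$, a contradiction.

\emph{Step 3. Conclusion.}

Step 2 and Lemma \ref{lem:descent} give $Y'=\kappa\psi$. So $X=R$ is totally isotropic, and $X=Y$. Let $u_1,u_2\in L_{<m}$ reduce to a basis dual to one of $R$. Each of $u_1$, $u_2$ and $u_1+u_2$ can serve as $x_2$. Every descent has $h'\in G_{m+2}$, so Lemma \ref{lem:lower}(b) gives $T_hu_j\equiv t_j\bmod\FP L$ with $t_j\in L_{\geq m+2}$.

Apply Step 1 to $t_1$, $t_2$ and $t_1+t_2$. It shows that $t_1,t_2$ are linearly independent modulo $\FP L+L_{\geq m+3}$. It also shows that $\iq{t_1}$, $\iq{t_2}$ and $\Tr(\ip{t_1}{t_2})$ lie in $\ft_{m+3}$, whence $\ip{t_1}{t_2}\in\FP^{m+3}$. Thus $L_{m+2}/\FP L_{m+2}$ contains a totally isotropic plane, and $\rk L_{m+2}\geq4$.

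Fix a descent and regard $(\emptyset,N',h')$ as an $(m+2)$-state. Its form is non-zero by Step 1 and Lemma \ref{lem:lower}(b). It is not critical and admits no move of positive gain. So it is in case (i) of Proposition \ref{prop:level}. As the word is empty, the neutral symmetry has its vector in $L^{(m+3)}\cap N'^\perp$. Choose $s\in L^{(m)}\cap N'^\perp$ with $[s]_m=\psi$. At level $m+2$, the directions of $t_1$, $t_2$ and $\pi^2s$ span a space $Z$ as in Lemma \ref{lem:neutral}(b). That lemma gives a move of positive gain, a contradiction.
\end{proof}

\subsection{Proof of the factorization theorem}

\begin{theorem}\label{thm:upper}
Every $g\in\ker\eps$ is a product of at most $\lfloor3n/2\rfloor$ symmetries of $L$.
\end{theorem}

\begin{proof}
For small $m$, the triple $(\emptyset,0,g)$ is an $m$-state of credit $0$. Among the states of non-negative credit representing $g$, choose $(A,N,h)$ with $\rk N$ maximal. If $h\neq1$, we can increase $m$ until $f\neq0$. Then Proposition \ref{prop:level} or \ref{prop:critical} contradicts the maximality. Hence $g=A$ and $2|A|\leq3\rk N\leq3n$.
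\end{proof}

With Lemma \ref{lem:eps} this gives $S(L)=\ker\eps$, part (3) of the main theorem, and the bound in part (2). The next result completes the proof of (2).

\begin{proposition}
Let $L$ be the orthogonal sum of the planes $H(e+4ej)$ for $1\leq j\leq\lfloor n/2\rfloor$ and, if $n$ is odd, a unimodular line. Then the scalar $\lambda=\bar\pi/\pi$ lies in $S(L)$, and $\ell(\lambda)=\lfloor3n/2\rfloor$.
\end{proposition}

\begin{proof}
No integer is exceptional for $L$, so by Theorem \ref{thm:upper} we only need the lower bound. Note that $\nu(1-\lambda)=e-1$.

For $g\in U(L)$, let $g_i$ be its diagonal entry on $L_i$ with respect to the Jordan splitting. For $i<j$, the entry mapping $L_j$ to $L_i$ is divisible by $\pi^{j-i}$. The indices of non-zero components differ by at least $4e$. So $g\mapsto g_i\bmod\FP^{2e-1}$ is multiplicative.

Let $S=S_{s,\sigma}\in U(L)$, and let $s_i\in EL_i$ be the components of $s$. If $s_i\neq0$, write $s_i$ as $\pi^{a_i}$ times a primitive vector of $L_i$. Then $1-S_i$ is exactly divisible by $\pi^{d_i}$, where $d_i=2a_i+i-\nu(\sigma)\geq0$. Integrality of the entry from $L_i$ to $L_j$ means $a_i+a_j+i\geq\nu(\sigma)$, that is, $d_i+d_j\geq j-i$. Hence $S_i\not\equiv1\bmod\FP^{2e-1}$ for at most one $i$, and we assign $S$ to that component.

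Now write $\lambda$ as a product of symmetries. At least one factor is assigned to the line, if it is present. Suppose that at most two are assigned to a plane $L_i$. Then $\lambda\equiv S_iS_i'\bmod\FP^{2e-1}$ for symmetries $S=S_{s,\sigma}$ and $S'$, possibly trivial. The map $S_i'$ fixes a primitive vector $x\in L_i$, so $(1-S_i)x\equiv(1-\lambda)x$. Moreover $(1-S_i)^2=\iq{s_i}\sigma^{-1}(1-S_i)$. Since $i$ is skew, all $v\in H(i)$ have $\iq v\in\ft_i\subseteq\FP^{i+e}$, and so $\iq{s_i}\sigma^{-1}\in\FP^e$. Therefore
\[(1-\lambda)^2x\equiv\iq{s_i}\sigma^{-1}(1-\lambda)x\equiv0\mod\FP^{2e-1}L_i.\]
This contradicts $\nu((1-\lambda)^2)=2e-2$. So each plane receives at least three factors.
\end{proof}

\end{document}
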